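# Semi-implicit MALA converges at the rate of the Langevin diffusion, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Metropolis-adjusted Langevin algorithm (MALA) with semi-implicit Euler proposals for targets having a density with respect to a Gaussian measure. Eberle proved dimension-independent Wasserstein bounds for strongly log-concave targets with four derivatives, up to an error that grows linearly in time. We replace log-concavity by a Lyapunov condition and require only a locally Lipschitz gradient. We obtain the convergence rate of the Langevin diffusion, up to an error that is uniform in time. The admissible step size has the optimal order when the Hessian grows at most like the sixth power, and for all polynomial growth under a bound on third derivatives. For globally Lipschitz gradients, the chain with a fixed small step size $h$ converges at a dimension-independent polynomial rate with exponent of order $h^{-2}$. This order is optimal already for a Gaussian target.

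## 1. Introduction

Metropolis–Hastings algorithms whose proposals treat a Gaussian reference measure exactly remain well defined as the dimension grows [4, 9]. For Ornstein–Uhlenbeck (pCN) proposals, dimension-independent spectral gaps are known in considerable generality [1, 15, 17]. Less is known for semi-implicit MALA, also called pCNL, whose proposals use the gradient of the potential. Eberle [10, Theorem 1.19] showed that its transition kernel $q_h$ satisfies

$$\mathcal W_{2R}(\nu q_h^n,\pi q_h^n)\le (1-Kh/4)^n\,\mathcal W_{2R}(\nu,\pi)+DR\,e^{-KR^2/8}\,nh \tag{1.1}$$

for initial laws in a ball of radius $R$, provided $h^{-1}\ge C(1+R)^q$ for some exponent $q$. Here $\mathcal W_{2R}$ is a truncated Wasserstein distance, and the potential is $K$-strongly convex and has four derivatives of polynomial growth.

Eberle and Majka [11] extended this analysis to some non-log-concave targets. Their bounds depend on a radius beyond which the drift is contractive. This radius can be expected to be dimension-independent if, for example, convexity fails in only finitely many directions. For preconditioned Hamiltonian Monte Carlo, the results without convexity in [5, 12] concern the exact flow, while the Metropolis-adjusted version is treated in [19] under a convexity condition.

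The bounds for MALA with explicit Euler proposals in [6, 8, 21] depend on the dimension in our setting; see also the coupling framework in [7]. In a fixed dimension, Bou-Rabee and Hairer [6] proved exponential convergence up to an error that is exponentially small in a power of $1/h$. The gap of a Metropolis chain on a compact manifold was compared with that of its limiting diffusion in [18].

We show that semi-implicit MALA inherits the convergence rate of its diffusion limit uniformly in the dimension, without convexity. We also examine how far the remaining error term and the restriction on $h$ can be reduced.

The proof combines a weighted gradient estimate in the spirit of Hairer and Mattingly [13], a two-norm perturbation argument as in Keller and Liverani [16], and an asymptotic coupling as in [14]. The main difficulty is the accept–reject step. We control its derivative by a telescoping sum of conditional variances and a remainder that shifts time by one step. Sections 2 and 3 contain estimates for the target and for one transition. The gradient estimate is proved in Section 4 and combined with the diffusion limit in Section 5. Section 6 constructs the coupling, and Section 7 proves the main results.

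### 1.1. Semi-implicit MALA

Let $\gamma$ be the standard normal law on $\mathbb R^d$, let $Z\sim\gamma$, and let $\mu$ be a probability measure with density proportional to $e^{-U}$, where $U(x)=|x|^2/2+V(x)$ and $V(0)=0$. For $h\in(0,2)$ put $\rho=1-h/2$ and $\sigma^2=1-\rho^2$. At the state $x$, the algorithm proposes

$$Y=x-\tfrac h2\nabla U(x)+\sigma Z.$$

It accepts with probability $\alpha(x,Y)=\exp(-G(x,Y)^+)$, where, by [10, Proposition 1.3],

$$\begin{aligned}G(x,y)={}&V(y)-V(x)-\tfrac12(y-x)\cdot(\nabla V(x)+\nabla V(y))\\&+\tfrac h{8-2h}(\nabla U(x)+\nabla U(y))\cdot(\nabla V(y)-\nabla V(x)).\end{aligned}\tag{1.2}$$

The resulting kernel $q_h$ is reversible with respect to $\mu$. We compare it with the diffusion

$$d\Xi_t=-\tfrac12\nabla U(\Xi_t)\,dt+dW_t,$$

whose semigroup we denote by $P_t$. Let $\lambda$ be the largest constant such that $\lambda\operatorname{Var}_\mu f\le\int|\nabla f|^2d\mu$ for all bounded Lipschitz $f$. Then $\lambda/2$ is the exact decay rate of $P_t$ on centred functions in $L^2(\mu)$; see [3].

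### 1.2. Assumptions

Fix a norm $\|\cdot\|\le|\cdot|$ on $\mathbb R^d$, the "minus norm" of [10], with dual norm $\|\cdot\|_+\ge|\cdot|$. Write $\langle x\rangle=1+\|x\|$ and $B_R=\{\|x\|\le R\}$.

**Assumption 1.1.** The function $V$ is $C^1$, and there are $L\ge1$ and $p\ge0$ such that $\mathbb E\|Z\|\le L$, $\|\nabla V(0)\|_+\le L$ and

$$\|\nabla V(x)-\nabla V(y)\|_+\le L\max(\langle x\rangle,\langle y\rangle)^p\,\|x-y\|.$$

**Assumption 1.2.** There are $K>0$ and $\Phi\in C^1(\mathbb R^d)$ such that

$$\|x\|^2\le\Phi(x)\le L\langle x\rangle^2,\qquad \|\nabla\Phi(x)-\nabla\Phi(y)\|_+\le L\|x-y\|,\qquad \nabla U\cdot\nabla\Phi\ge K\Phi-L.$$

The following additional condition will only affect the step size, and only when $p>6$:

$$V\in C^3\quad\text{and}\quad|\partial^3_{\xi_1\xi_2\xi_3}V(x)|\le L\langle x\rangle^{2+3p/2}\|\xi_1\|\|\xi_2\|\|\xi_3\|.\tag{1.3}$$

Set

$$\beta=\begin{cases}1+3p/2&\text{if }p\le6\text{ or (1.3) holds},\\ 2p-2&\text{otherwise}.\end{cases}$$

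**Remark 1.3.** Assumptions 1.5 and 1.14 of [10] imply ours, with $p=p_2$ and $\Phi=\|\cdot\|^2$. They also imply $\lambda\ge K$. Indeed, inserting an eigenvector of $\nabla^2U(x)$ into the convexity assumption of [10] gives $\nabla^2U\ge KI$, and the Brascamp–Lieb inequality applies.

**Example 1.4 (Transition path sampling).** In [10, Example 1.1], up to an additive constant,

$$V(x)=\tfrac12\int\phi(e+y^x)\,d\omega,\qquad \phi=|\nabla H|^2-\Delta H.$$

Here $e$ is a fixed linear path, $y^x$ is the polygonal bridge with Wiener–Lévy coefficients $x$, and $\omega$ is the trapezoidal probability measure on a dyadic grid. Suppose that $\phi$ is a polynomial of degree $m\ge2$ whose leading homogeneous part is positive away from $0$.

Take $\|x\|=\|y^x\|_{L^m(\omega)}\le|x|$. Hölder's inequality gives Assumption 1.1 and (1.3) with $p=m-2$. Moreover, $C_0+V\asymp\langle x\rangle^m$ for large $C_0$, and $x\cdot\nabla V\ge c\|x\|^m-C$ by Euler's identity. Hence a multiple of $(C_0+V)^{2/m}$ satisfies Assumption 1.2. All constants are independent of the grid. This covers the double well $H(z)=(1-|z|^2)^2$ on the whole path space.

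### 1.3. Convergence bounds

Let $\mathcal W$ be the $L^1$ Wasserstein distance for the metric $\min(\|x-y\|,1)$. For $R\ge1$, the distance in (1.1) satisfies $\mathcal W\le\mathcal W_{2R}\le4R\,\mathcal W$.

**Theorem 1.5 (Convergence at the diffusion rate).** *Suppose that Assumptions 1.1 and 1.2 hold. Then $\lambda$ is bounded below by a positive constant depending only on $K,L,p$. For $\varepsilon>0$ put*

$$\kappa=\tfrac12\min(\lambda,1)-\varepsilon.$$

*There are constants $C,k$, depending only on $K,L,p,\varepsilon$, such that*

$$\mathcal W(\nu q_h^n,\pi q_h^n)\le CR^k e^{-\kappa nh}\,\mathcal W(\nu,\pi)+e^{-R^2},\tag{1.4}$$

$$\mathcal W(\nu q_h^n,\mu)\le CR^k e^{-\kappa nh}+e^{-R^2}\tag{1.5}$$

*for all $R\ge1$, all $h$ with $h^{-1}\ge CR^\beta$, all $n\ge0$, and all probability measures $\nu,\pi$ on $B_R$.*

In the setting of (1.1), this gives a rate of at least $K/2-\varepsilon$ in place of $K/4$, and it removes the factor $nh$. The price is the prefactor $CR^k$. For globally Lipschitz gradients, the remaining error also tends to zero.

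**Theorem 1.6 (Convergence for a fixed step size).** *Suppose that Assumptions 1.1 and 1.2 hold with $p=0$. There is a constant $C$, depending only on $K$ and $L$, such that*

$$\mathcal W(\nu q_h^n,\mu)\le n^{-1/(Ch^2)}$$

*whenever $R\ge1$, $h^{-1}\ge CR$, $n\ge h^{-50}$ and $\nu(B_R)=1$.*

### 1.4. Lower bounds

**Theorem 1.7 (Optimality).**

1. *Under Assumptions 1.1 and 1.2, a bound of the form (1.5) cannot hold with $\kappa>\lambda/2$, whatever $C,k,\beta$ are. Moreover, $\lambda\le1+C/d$ with $C=C(K,L,p)$.*
2. *For every $p\ge0$ there is a smooth $V$ on $\mathbb R$ satisfying Assumptions 1.1, 1.2 and (1.3) for which (1.5) fails whenever $\beta<1+3p/2$, whatever $\kappa>0$, $C$ and $k$ are.*
3. *Let $d=1$, $\|\cdot\|=|\cdot|$ and $V(x)=-x^2/4$, and let $d\nu/d\mu$ be proportional to $(1-|x|)^+$. There are absolute constants $c,C>0$ such that, for all $h\in(0,2)$ and all even $n$,*

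$$\mathcal W(\nu q_h^n,\mu)\ge c\max\big(e^{-Cnh},\,(n+2)^{-C/h^2}\big).$$

The target in (3) satisfies the assumptions of [10]. Thus the additive terms in (1.1) and (1.5) cannot be dropped, and the exponent in Theorem 1.6 has the correct order. Failure of geometric ergodicity through rejections in the tails is known for explicit MALA from [22].

### 1.5. Conclusions

Taking $R^2=\log(2/\delta)$ in (1.5) shows that, from a bounded set of initial states, accuracy $\delta$ is reached after

$$n=O\big((\log\delta^{-1})^{1+\beta/2}\big)$$

steps, uniformly in the dimension. For $p=0$ the exponent is $3/2$. It cannot be lowered by any choice of $h$: in the example of Theorem 1.7(3), accuracy $\delta$ at an even time $n$ forces $n\sqrt{\log(n+2)}\ge c(\log\delta^{-1})^{3/2}$ for small $\delta$.

Some questions remain open. If $p>6$ and (1.3) is not assumed, we only know that the best exponent $\beta$ lies in $[1+3p/2,\,2p-2]$. The example in Theorem 1.7(2) is not convex, so convexity might permit a smaller exponent when $p>0$. For $p>0$ we do not prove a dimension-independent bound tending to zero at fixed $h$. Finally, our constants are not explicit.

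## 2. Properties of the target measure

Assumptions 1.1 and 1.2 are in force until the proof of Theorem 1.7(2). The letters $c,C$ denote positive constants depending only on $K,L,p$ and, after Lemma 3.1, on $\varepsilon$. Subscripts indicate further dependence. The same convention applies to the phrase "$h$ small". Nothing depends on $d$. Derivatives of locally Lipschitz functions are taken almost everywhere.

Gaussian concentration gives

$$\mathbb P[\|Z\|>L+t]\le e^{-t^2/2}.\tag{2.1}$$

In particular, $\mathbb Ee^{u\|Z\|^2}\le e^{Cu}$ for $0\le u\le1/4$. The assumptions imply

$$|V|\le C\langle x\rangle^{p+2},\qquad\|\nabla V\|_+\le C\langle x\rangle^{p+1},\qquad\|\nabla\Phi\|_+\le C\langle x\rangle.$$

Put

$$F(x)=\|\nabla U(x)\|,\qquad D(x)=\langle x\rangle^2+\langle x\rangle^{-p}F(x)^2.$$

**Lemma 2.1.** *There is $\Psi\in C^1$ with $c\langle x\rangle^2\le\Psi\le C\langle x\rangle^2$, $\|\nabla\Psi\|_+\le C\langle x\rangle$, $\|\nabla\Psi(x)-\nabla\Psi(y)\|_+\le C\|x-y\|$ and*

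$$\nabla U\cdot\nabla\Psi\ge cD-C.$$

*Proof.* Let $\varphi=1+\Phi$ and $\Psi=\varphi+\delta V\varphi^{-p/2}$. For small $\delta$, both $\Psi/\varphi$ and $\vartheta=1-\frac{\delta p}2V\varphi^{-1-p/2}$ lie in $[1/2,2]$. We have

$$\nabla\Psi=\vartheta\nabla\Phi+\delta\varphi^{-p/2}\nabla V,$$

and the derivative bounds follow from the product rule. Further,

$$\nabla U\cdot\nabla\Psi\ge\tfrac K2\Phi-2L+\delta\varphi^{-p/2}|\nabla V|^2-C\delta\langle x\rangle^2.$$

Decrease $\delta$ if necessary and use $F\le\|x\|+|\nabla V|$. ∎

**Lemma 2.2.** *We have $\mu(B_r^c)\le Ce^{-cr^2}$, $d\gamma/d\mu\le C_r$ on $B_r$, and $c\le\lambda\le1+C/d$.*

*Proof.* We use the Lyapunov argument of [2]. Note that $\Delta\Psi=\mathbb E[Z\cdot\nabla^2\Psi\,Z]\le C$. For $f\in C_c^1$, integration by parts gives

$$\int f^2\,\nabla U\cdot\nabla\Psi\,d\mu=\int(f^2\Delta\Psi+2f\,\nabla f\cdot\nabla\Psi)\,d\mu.$$

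Lemma 2.1 and Young's inequality yield

$$\int\langle x\rangle^2f^2\,d\mu\le C\int(f^2+|\nabla f|^2)\,d\mu.\tag{2.2}$$

By approximation, (2.2) holds for bounded Lipschitz $f$.

Take $f=\exp(u\min(\|x\|,n)^2)$ with $u$ small. The gradient term can be absorbed, so $\int\langle x\rangle^2f^2d\mu\le2C\int f^2d\mu$. Hence half of $\int f^2d\mu$ comes from a fixed ball, and $\int f^2d\mu$ is bounded uniformly in $n$. This proves the tail bound. A fixed ball therefore has $\mu$-measure at least $1/2$, so $\int e^{-V}d\gamma\le C$. This gives the density bound.

The restriction of $\gamma$ to a convex set satisfies the Poincaré inequality with constant $1$. Since $|V|\le C_r$ on $B_r$, there is a constant $z$ with

$$\int_{B_r}(f-z)^2d\mu\le C_r\int|\nabla f|^2d\mu.$$

By (2.2), the integral over $B_r^c$ is at most $Cr^{-2}\int((f-z)^2+|\nabla f|^2)\,d\mu$. Choosing $r$ large gives $\lambda\ge c$.

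Finally, let $\bar x$ be the mean of $\mu$. Since $|\Delta V|\le C\langle x\rangle^p$,

$$d^2=\Big(\int(x-\bar x)\cdot\nabla U\,d\mu\Big)^2\le\frac d\lambda\int|\nabla U|^2d\mu=\frac d\lambda\int\Delta U\,d\mu\le\frac d\lambda(d+C).\qquad∎$$

## 3. Upper bounds for rejection and exit probabilities

Let $h\le1$, write $Q=q_h$, and let $p_h(x,y)$ be the proposal density. Define

$$b=\alpha p_h,\qquad a(x)=\int b(x,y)\,dy,\qquad J(x,dy)=\frac{b(x,y)}{a(x)}\,dy.$$

Thus $Q=aJ+(1-a)I$, and $J$ is the kernel of the *jump chain* of successive accepted states.

Differentiating (1.2) gives

$$\begin{aligned}\nabla_yG={}&\tfrac12\big(\nabla V(y)-\nabla V(x)-\nabla^2V(y)(y-x)\big)\\&+\tfrac h{8-2h}\big(\nabla^2U(y)(\nabla V(y)-\nabla V(x))+\nabla^2V(y)(\nabla U(x)+\nabla U(y))\big).\end{aligned}\tag{3.1}$$

Put $s=\|y-x\|$, $\ell=\max(\langle x\rangle,\langle y\rangle)^p$ and $E=\ell\,(hF(x)+(1+h\ell)s)$. From (1.2), (3.1) and $G(x,y)=-G(y,x)$ we get

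$$|G|\le CsE,\qquad\|\nabla_xG\|_++\|\nabla_yG\|_+\le CE.\tag{3.2}$$

We also need $S=(\nabla_x+\rho\nabla_y)\log b$. At $y=Y$, we have $(\nabla_x+\rho\nabla_y)\log p_h=-\frac h{2\sigma}\nabla^2V(x)Z$. Hence

$$\|S(x,Y)\|_+\le C\sqrt h\,\langle x\rangle^p\|Z\|+CE.\tag{3.3}$$

**Lemma 3.1.** *There are $\theta,\eta_0>0$ such that, for $\eta\le\eta_0$ and $h\langle x\rangle^\beta\le\eta$,*

$$\mathbb E[(1-\alpha(x,Y))\langle Z\rangle^2]\le C\min(\eta,h\langle x\rangle^{3p+2}),\tag{3.4}$$

$$\int b\,\|S\|_+^2\,dy\le Ch\langle x\rangle^{4p+2},\tag{3.5}$$

$$Je^{\theta\Psi}(x)\le e^{\theta\Psi(x)}\exp\big(\theta h(C-c\Psi(x))\big).\tag{3.6}$$

*If $p=0$ and $h$ is small, then (3.6) and $a(x)\ge c\,e^{-Ch^2\langle x\rangle^2}$ hold for all $x$.*

*Proof.* Since $\beta\ge p+1$, we have $hF\le C$. At $y=Y$, therefore,

$$s\le hF+\sqrt h\|Z\|,\qquad \langle Y\rangle\le C\langle x\rangle\langle Z\rangle,\qquad E\le C\langle x\rangle^p(\sqrt h+hF)\langle Z\rangle^{2p+1}.$$

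Now (3.4) and (3.5) follow from (3.2), (3.3), $1-\alpha\le|G|$ and $2\beta\ge3p+2$. In particular, $a\ge1/2$ for small $\eta$.

We claim that $\mathbb E\|\nabla_yG\|_+^2\le C\eta D$. If $\beta\ge2p-2$, this follows from

$$\mathbb EE^2\le C(h\langle x\rangle^{2p}+h^2\langle x\rangle^{2p}F^2).$$

Under (1.3), the first line of (3.1) is bounded both by $C\ell s$ and by $C\max(\langle x\rangle,\langle y\rangle)^{2+3p/2}s^2$. Use the first bound when $\sqrt h\|Z\|\le hF$ and the second otherwise. The second line of (3.1) is at most $Ch\ell(F+\ell s)$. Thus

$$\mathbb E\|\nabla_yG\|_+^2\le C\big(h^2\langle x\rangle^{2p}F^2+h^2\langle x\rangle^{3p+4}+h^3\langle x\rangle^{4p}\big)\le C\eta D.$$

The Gaussian Poincaré inequality now gives

$$\mathbb E[(\alpha/a)^2]\le1+4\operatorname{Var}\alpha(x,Y)\le e^{C\eta hD}.\tag{3.7}$$

Since $h^2F^2\le\eta hD$, Lemma 2.1 and Taylor's formula give

$$\Psi(Y)-\Psi(x)\le h(C-cD+C\eta D)+\sigma Z\cdot\nabla\Psi(x)+Ch\|Z\|^2.$$

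Use $|\nabla\Psi|^2\le CD$, (3.7) and the Cauchy–Schwarz inequality. For small $\theta$ this yields

$$e^{-\theta\Psi}Je^{\theta\Psi}\le\exp\big(C\eta hD+\theta h(C-cD+C\eta D+C\theta D)\big).$$

Choosing first $\theta$ and then $\eta_0$ small proves (3.6).

Let $p=0$ and $h\le\eta_0$. Then $E\le C(hF+\sqrt h\|Z\|)$ and $h^2F^2\le\eta_0hD$ for all $x$. Jensen's inequality gives $a\ge e^{-\mathbb EG^+}\ge c\,e^{-Ch^2\langle x\rangle^2}$. Apply the Maurey–Pisier inequality [20],

$$\mathbb Ee^{f(Z)-\mathbb Ef(Z)}\le\mathbb Ee^{\pi^2|\nabla f(Z)|^2/8},$$

to $f(Z)=-2G(x,Y)^+$. It gives $\mathbb E[(\alpha/a)^2]\le\exp(Ch^2+Ch^3F^2)$ for small $h$. This replaces (3.7), and the rest of the proof is unchanged. ∎

Fix $\varepsilon>0$ with $20\varepsilon\le\min(c,1)$, where $c$ is the lower bound for $\lambda$ in Lemma 2.2. We will prove Theorem 1.5 with $5\varepsilon$ in place of $\varepsilon$. Fix $\eta$ so small that $1-a(x)\le\varepsilon$ whenever

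$$\langle x\rangle\le R_h:=(\eta/h)^{1/\beta}.$$

We truncate the chain by restarting it at the origin when it is far away:

$$\chi(x)=\min\big(1,(R_h-\langle x\rangle)^+\big),\qquad\hat Qg=\chi\,Qg+(1-\chi)\,g(0).$$

Let $(\hat X_n)$ be the chain with kernel $\hat Q$.

**Lemma 3.2.** *There are $c_1,C_1>0$ with the following property. For $k\ge1$, $\Lambda\ge k/\theta$ and $w=(\Lambda+\Psi)^{k/2}$, and for $h$ small depending on $k$ and $\Lambda$,*

$$\hat Qw\le\Big(1+kh\,\frac{C_1-c_1\Psi}{\Lambda+\Psi}\Big)w,\tag{3.8}$$

$$\mathbb E_x\langle\hat X_n\rangle^k\le C_k\big(e^{-c_1knh/2}\langle x\rangle^k+1\big).\tag{3.9}$$

*Moreover, if $\nu=\mu$, or if $\nu(B_{cR_h})=1$ for a suitable $c>0$, then*

$$\|\nu Q^n-\nu\hat Q^n\|_{TV}\le Cn^2e^{-cR_h^2}.\tag{3.10}$$

*Proof.* With $\theta'=k/(2\Lambda+2\Psi(x))\le\theta$, we have $w(y)\le w(x)e^{\theta'(\Psi(y)-\Psi(x))}$. Where $\chi>0$, Jensen's inequality and (3.6) give

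$$Qw\le(1+a(e^v-1))\,w,\qquad v=\theta'h(C-c\Psi).$$

For small $h$ we have $|v|\le1$, so $a(e^v-1)\le\max(2v,v/4)$. Where $\chi<1$, we have $w(0)\le w/2$ for small $h$. This proves (3.8). Taking $\Lambda=k/\theta$, we get $\hat Qw\le(1-c_1kh/2)w+C_kh$, and hence (3.9).

The two chains can be coupled to agree until the first restart. By (3.6), $\hat Qe^{\theta\Psi}\le e^{\theta\Psi}+C$. Therefore

$$\mathbb P_\nu[\chi(\hat X_i)<1]\le(\nu e^{\theta\Psi}+Ci)\,e^{-cR_h^2}.$$

Summing over $i<n$ gives (3.10). For $\nu=\mu$, use instead the stationarity of $Q$ and Lemma 2.2. ∎

## 4. Dependence on the initial state

Set

$$k_0=\max(1,1/c_1),\qquad\tau=\frac1{12(2p+2+\beta)},\qquad k_1=k_0+2p+1+\frac1\tau.$$

Let $w=(\Lambda+\Psi)^{k_1/2}\asymp\langle x\rangle^{k_1}$, with $\Lambda$ so large that (3.8) gives $\hat Qw\le(1+\varepsilon h/2)w$. For locally Lipschitz $f$ define

$$[f]_0=\sup\frac{|f|}{\langle x\rangle^{k_0}},\qquad[f]_1=\operatorname{ess\,sup}\frac{\|\nabla f\|_+}{w},\qquad[f]=[f]_0+[f]_1.$$

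By (3.9), $[\hat Q^nf]_0\le C[f]_0$ for all $n$.

A single step can change a Lipschitz function by order $\sqrt h$. The next lemma shows that one additional step matters less once several steps have been made.

**Lemma 4.1 (Time shift).** *For small $h$ and $1\le j\le1/h$,*

$$|\hat Q^jf-\hat Q^{j-1}f|\le C[f]_1\,w\,\langle x\rangle^{\beta+1}\big(\sqrt{h/j}+jh\big).$$

*Proof.* Let $Z_1,Z_2,\dots$ be the proposal noises, and put $e_i=\hat X_{i+1}-\hat X_i-\sigma Z_{i+1}$. Given $\hat X_i=x$, we bound $\mathbb E\|e_i\|^2$ in three parts.

- Acceptance contributes at most $h^2F^2$.
- Rejection contributes at most $Ch^2\langle x\rangle^{3p+2}$, by (3.4).
- A restart contributes at most $C\langle x\rangle^2 1_{\{\chi<1\}}\le Ch^2\langle x\rangle^{2\beta+2}$.

By (3.9), the $L^2$ norm of $\|\hat X_j-x-\sigma\sum_{i\le j}Z_i\|$ is thus at most $Cjh\langle x\rangle^{\beta+1}$. The Cauchy–Schwarz inequality gives

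$$|\hat Q^jf(x)-\mathbb Ef(x+\sigma\sqrt j\,Z)|\le C[f]_1\,w(x)\,\langle x\rangle^{\beta+1}jh.$$

Use this for $j$ and $j-1$, together with $\sigma(\sqrt j-\sqrt{j-1})\le\sqrt{h/j}$. ∎

**Proposition 4.2 (Gradient estimate).** *Let $N=\lceil1/h\rceil$. For small $h$ and $n\le N$,*

$$[\hat Q^nf]_1\le\big(e^{-(1/2-\varepsilon)nh}+Ch^{1/12}\big)[f]_1+C[f]_0.$$

*Proof.* Integration by parts in $y$ gives $\nabla a=\int bS\,dy$ and

$$\nabla Qg(x)=\rho\int b\,\nabla g(y)\,dy+(1-a(x))\nabla g(x)+\int b\,S\,(g(y)-g(x))\,dy.$$

Define the positive operator

$$Tu=\chi\cdot\Big(\rho\int b\,u\,dy+(1-a)u\Big)=\chi\cdot\big(\rho\,Qu+\tfrac h2(1-a)u\big).$$

It satisfies $T\le\hat Q$ and $Tw\le e^{-(1/2-\varepsilon)h}w$, and it preserves inequalities that hold almost everywhere. We obtain $\|\nabla\hat Qg\|_+\le T\|\nabla g\|_++\mathcal R(g)$, where

$$\mathcal R(g)=\chi\int b\,\|S\|_+|g(y)-g(x)|\,dy+\|\nabla\chi\|_+|Qg-g(0)|.$$

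If $\langle x\rangle>h^{-\tau}$, then $1\le h\langle x\rangle^{1/\tau}$. By (3.5) and the choice of $k_1$,

$$\mathcal R(g)\le C\langle x\rangle^{2p+1+k_0}[g]_0\le Chw\,[g]_0.$$

If $\langle x\rangle\le h^{-\tau}$, then $\chi=1$ near $x$. With $\Gamma(g)=\hat Qg^2-(\hat Qg)^2$, the Cauchy–Schwarz inequality and (3.5) give

$$\mathcal R(g)\le C\sqrt h\,\langle x\rangle^{2p+1}\big(\Gamma(g)^{1/2}+|\hat Qg-g|\big).$$

Let $g_i=\hat Q^if$, $M_i=\max_{l\le i}[g_l]_1$ and $j=\lceil h^{-1/3}\rceil$. For $i\ge j$, apply Lemma 4.1 to

$$g_{i+1}-g_i=(\hat Q^j-\hat Q^{j-1})g_{i+1-j}.$$

For $i<j$, apply it to $g_i$ with one step. In the region $\langle x\rangle\le h^{-\tau}$ we have $\langle x\rangle^{2p+2+\beta}\le h^{-1/12}$. Combining the two regions,

$$\mathcal R(g_i)\le C\sqrt h\,\langle x\rangle^{2p+1}\Gamma(g_i)^{1/2}+C\delta_iM_iw+Chw\,[f]_0,$$

where $\delta_i=h^{11/12}$ for $i<j$ and $\delta_i=h^{13/12}$ otherwise. Note that $\sum_{i<N}\delta_i\le Ch^{1/12}$.

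Iteration gives

$$\|\nabla g_n\|_+\le T^n\|\nabla f\|_++\sum_{i<n}T^{n-1-i}\mathcal R(g_i).$$

The variances telescope:

$$\sum_{i<n}\hat Q^{n-1-i}\Gamma(g_i)=\hat Q^nf^2-g_n^2.$$

By $T\le\hat Q$, the Cauchy–Schwarz inequality and (3.9), their total contribution is at most

$$C\Big(h\sum_{i<n}\hat Q^i\langle\cdot\rangle^{4p+2}\Big)^{1/2}(\hat Q^nf^2)^{1/2}\le C\langle x\rangle^{2p+1+k_0}[f]_0\le Cw\,[f]_0.$$

Consequently,

$$[g_n]_1\le e^{-(1/2-\varepsilon)nh}[f]_1+Ch^{1/12}M_{n-1}+C[f]_0.$$

For small $h$ this implies $M_N\le2[f]_1+C[f]_0$, and the assertion follows. ∎

## 5. Comparison with the diffusion

Write $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

**Lemma 5.1.** *The diffusion does not explode, and*

$$\mathbb E_x\langle\Xi_t\rangle^k\le C_k(e^{-c_1kt/2}\langle x\rangle^k+1).$$

*Given $t,r,\delta>0$, there are $r'$ and $h_0>0$, independent of $d$, such that*

$$\sup_{x\in B_r}\mathbb P_x\Big[\sup_{s\le t}\|\Xi_s\|>r'\Big]\le\delta$$

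*and, for $h\le h_0$ and $nh\le t$,*

$$\sup_{B_r}|\hat Q^nf-P_{nh}f|+\|\hat Q^nf-P_{nh}f\|_2\le\delta\,[f].$$

*Proof.* Let $x\in B_r$ and $\delta'\in(0,1)$. Apply (3.8) with $k=1$ and the maximal inequality for supermartingales. This gives a radius $r_1$ such that, for small $h$, the chain stays in $B_{r_1}$ for $t/h$ steps with probability at least $1-\delta'$. Take $h$ so small that $\chi=1$ on $B_{r_1}$.

Use the noises $Z_i=(W_{ih}-W_{(i-1)h})/\sqrt h$, and put $\tilde X_s=\hat X_{\lfloor s/h\rfloor}$. Before the exit from $B_{r_1}$,

$$\tilde X_s=x-\tfrac12\int_0^s\nabla U(\tilde X_u)\,du+W_s+\mathcal E_s.$$

The error $\mathcal E$ has three parts.

- The rejected increments have expected total norm $O(\sqrt h)$, by (3.4).
- Replacing $\sqrt h$ by $\sigma$ contributes $O(h)\sup_{s\le t}\|W_s\|$.
- The supremum of the contribution of the incomplete last step has fourth moment $O(h)$.

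These bounds are independent of $d$, and so is the $\|\cdot\|$-Lipschitz constant of $\nabla U$ on $B_{r_1+1}$. Gronwall's lemma gives, for small $h$,

$$\mathbb P\Big[\sup_{s\le t}\|\tilde X_s-\Xi_s\|>\delta'\Big]\le2\delta'.$$

This proves nonexplosion and the exit bound. Fatou's lemma and (3.9) give the moment bound. Next,

$$|f(y)-f(z)|\le C[f]\max(\langle y\rangle,\langle z\rangle)^{k_1}\min(1,\|y-z\|),$$

so the Cauchy–Schwarz inequality gives the comparison on every fixed ball. Since $[\hat Q^nf-P_{nh}f]_0\le C[f]_0$, the $L^2$ comparison follows from the tail bound in Lemma 2.2. ∎

Let $\mathcal Q=\hat Q^N$. It is essential below that the first constant does not depend on $j$.

**Lemma 5.2.** *For each $j\in\mathbb N$ and $h$ small depending on $j$,*

$$[\mathcal Q^jf]_0\le Ce^{-j/2}[f]+C_j\|f\|_2.$$

*Proof.* Let $t=jNh$. For small $h$, $t\in[j,j+1]$. If $\langle x\rangle^{k_0}\ge e^{j/2}$, then (3.9) and $c_1k_0\ge1$ give

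$$|\mathcal Q^jf(x)|\le Ce^{-j/2}\langle x\rangle^{k_0}[f]_0.$$

Now let $\langle x\rangle^{k_0}<e^{j/2}$. By Lemma 5.1 we may replace $\mathcal Q^jf(x)$ by $P_tf(x)$ at a cost of $e^{-j/2}[f]$. The same lemma gives $\mathbb E_x\langle\Xi_t\rangle^k\le C_k$. Set

$$\xi=\frac{\Xi_t-e^{-t/2}x}{\sqrt{1-e^{-t}}}.$$

Then $\langle\xi\rangle\le C\langle\Xi_t\rangle$ and $\|\xi-\Xi_t\|\le Ce^{-t/2}(\|x\|+\|\Xi_t\|)$. Hence

$$\mathbb E|f(\Xi_t)-f(\xi)|\le Ce^{-j/2}\langle x\rangle[f]_1.$$

Let $\mathcal A$ be the event that the path stays in $B_{r'}$ up to time $t$. Choose $r'$, depending on $j$, so that $\mathbb P[\mathcal A^c]\le e^{-j}$. Then

$$\mathbb E[|f(\xi)|;\mathcal A^c]\le Ce^{-j/2}[f]_0.$$

On $B_{r'}$ we have $|\nabla V|\le C_j$. By Girsanov's theorem, the law of the path restricted to $\mathcal A$ has a density with second moment at most $C_j$ with respect to the law of the process with $V=0$. Under that law, $\xi\sim\gamma$. Since $\|\xi\|\le Cr'+C$ on $\mathcal A$, Lemma 2.2 gives

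$$\mathbb E[|f(\xi)|;\mathcal A]\le C_j\Big(\int_{B_{Cr'+C}}f^2\,d\gamma\Big)^{1/2}\le C_j\|f\|_2.\qquad∎$$

**Proposition 5.3.** *Let $\mathcal N(f)=[f-\mu f]$ and $\kappa=\frac12\min(\lambda,1)-5\varepsilon$. For small $h$ and all $n$,*

$$\mathcal N(\hat Q^nf)\le Ce^{-\kappa nh}\mathcal N(f).$$

*Proof.* For small $h$, Proposition 4.2 gives

$$[\mathcal Qf]_1\le e^{-(1/2-2\varepsilon)}[f]_1+C[f]_0.$$

Iterate this $j$ times and apply Lemma 5.2 to each term $[\mathcal Q^if]_0$. For $h$ small depending on $j$,

$$[\mathcal Q^jf]\le Cj\,e^{-(1/2-2\varepsilon)j}[f]+C_j\|f\|_2.$$

Put $\mathcal V(f)=\|f-\mu f\|_2$. By Lemma 2.2, $\mathcal V(f)\le C\mathcal N(f)$ and $\mathcal N(f)\le C[f]$. We can therefore fix $j$, depending only on $K,L,p,\varepsilon$, such that with $\vartheta=\exp(-(\frac12\min(\lambda,1)-3\varepsilon)j)$,

$$\mathcal N(\mathcal Q^jf)\le\vartheta\,\mathcal N(f)+C_j\mathcal V(f).$$

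The $L^2$ decay of $P_t$ and Lemma 5.1 give

$$\mathcal V(\mathcal Q^jf)\le\vartheta\,\mathcal V(f)+\delta(h)\,\mathcal N(f),$$

where $\delta(h)\to0$ as $h\to0$, uniformly in $d$.

Let $u=(e^{\varepsilon j}-1)e^{-j/2}$. Once $\delta(h)\le u^2/C_j$, the operator $\mathcal Q^j$ contracts the seminorm $\mathcal V+(u/C_j)\mathcal N$ by the factor $\vartheta+u\le\vartheta e^{\varepsilon j}$. This seminorm is equivalent to $\mathcal N$. Each such block has duration $jNh\le j(1+h)$, and an incomplete block costs a bounded factor by Proposition 4.2. The assertion follows. ∎

## 6. A coupling for all times

We return to the untruncated chain. The coupling below tries to preserve the pattern of acceptances and to shrink the difference of the two chains by $\rho$ at each accepted move. Its failure probability per step is proportional to $a(x)$, so long holding times do no harm.

**Lemma 6.1.** *There is a function $\Pi(x)=C\langle x\rangle^m$, with $m$ depending only on $p$, such that*

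$$\int|b(x+\xi,y+\rho\xi)-b(x,y)|\,dy\le a(x)\Pi(x)\|\xi\|\qquad\text{whenever }\Pi(x)\|\xi\|\le1.$$

*Proof.* By (3.2) and (3.3), there is $l$, depending only on $p$, such that

$$|G(x,Y)|+\|S(x,Y)\|_+\le C\langle x\rangle^l\langle Z\rangle^l$$

on all of $\mathbb R^d$. Restricting to $\|Z\|\le2L$ gives $\log(1/a)\le C\langle x\rangle^l$. By (2.1), the conditional probability of $\|Z\|>L+t$ given acceptance is at most $e^{-t^2/2}/a$. The conditional expectation of $\langle Z\rangle^l$ is therefore at most $C(1+\log(1/a))^{l/2}$. Hence, for some $m$,

$$\int b\,\|S\|_+\,dy\le Ca(x)\langle x\rangle^m.$$

In particular, $\|\nabla\log a\|_+\le C\langle x\rangle^m$. If the constant in $\Pi$ is large enough, then $a(x+t\xi)\le e\,a(x)$ for $t\in[0,1]$. Integrate the derivative of $b(x+t\xi,y+t\rho\xi)$ over $t$. This proves the assertion for almost all $(x,\xi)$, and continuity gives the rest. ∎

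**Proposition 6.2.** *Let $\mathcal W(\nu,\mu)\le\delta^2<1$. There are a Markovian coupling $(X_n,X_n')$ of $Q$-chains with $X_0\sim\mu$ and $X_0'\sim\nu$, and a stopping time $\zeta$, with the following properties. If $A_n$ counts the accepted moves of $X$ up to time $n$, then*

$$\|X_n-X_n'\|\le\rho^{A_n}\delta\qquad\text{for }n<\zeta,$$

$$\mathbb P[\zeta=0]\le\delta+Ce^{-cR_h^2},\qquad\mathbb P[0<\zeta<\infty,\ A_{\zeta-1}=l]\le C\rho^l\delta.$$

*In particular, $\mathbb P[\zeta<\infty]\le C\delta/h+Ce^{-cR_h^2}$.*

*Proof.* Couple the initial states optimally. Set $\zeta=0$ if $\|X_0-X_0'\|>\delta$ or $a(X_0)<1/2$. The bound for this event follows from Markov's inequality and Lemma 2.2.

Suppose $n<\zeta$ and $\Pi(X_n)\rho^{A_n}\delta\le1$. By Lemma 6.1 and maximal coupling, we can arrange that either both chains reject, or both accept and their difference is multiplied by $\rho$. This fails with conditional probability at most $a(X_n)\Pi(X_n)\rho^{A_n}\delta$. Set $\zeta=n+1$ if it fails, and also if $\Pi(X_n)\rho^{A_n}\delta>1$. In the remaining steps, let the chains move independently.

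Let $(\bar X_l)$ be the jump chain of $X$. Given $\bar X_l$, the expected holding time there is $1/a(\bar X_l)$. Summing over this holding time, and using Markov's inequality for the second kind of failure, we get

$$\mathbb P[0<\zeta<\infty,\ A_{\zeta-1}=l]\le2\rho^l\delta\;\mathbb E[\Pi(\bar X_l);\,a(X_0)\ge1/2].$$

By detailed balance, the measure $a\,d\mu$ is invariant for $J$. The last expectation is thus at most

$$2\int a\,J^l\Pi\,d\mu=2\int a\,\Pi\,d\mu\le C.\qquad∎$$

## 7. Proof of the main results

Let $\mathcal F$ be the class of functions with $|f(x)-f(y)|\le\min(\|x-y\|,1)$. By Kantorovich duality, $\mathcal W(\nu,\pi)=\sup_{f\in\mathcal F}(\nu f-\pi f)$.

*Proof of Theorem 1.5.* The lower bound for $\lambda$ is part of Lemma 2.2. By enlarging the constant in the condition $h^{-1}\ge CR^\beta$, we can make both $h$ and $R/R_h$ as small as needed.

For $f\in\mathcal F$ we have $\mathcal N(f)\le C$. Proposition 5.3 gives, for $x,y\in B_R$,

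$$|\hat Q^nf(x)-\hat Q^nf(y)|\le CR^{k_1}e^{-\kappa nh}\min(\|x-y\|,1),$$

$$|\hat Q^nf(x)-\mu\hat Q^nf|\le CR^{k_0}e^{-\kappa nh}.$$

Let $n_0=\lceil R_h^2/h\rceil$, which is bounded by a power of $R_h$. By (3.10) and $\mu Q^n=\mu$, the bounds (1.4) and (1.5) hold for $n\le n_0$, with additive error $e^{-cR_h^2}$.

Since $\kappa\ge c$, we obtain in particular $\mathcal W(\nu Q^{n_0},\mu)\le\delta^2$ with $\delta=e^{-c'R_h^2}$. Proposition 6.2 then gives

$$\sup_{n\ge n_0}\mathcal W(\nu Q^n,\mu)\le\delta+C\delta/h+Ce^{-cR_h^2}\le e^{-c''R_h^2}.$$

The same holds for $\pi$, and the triangle inequality covers (1.4) for $n\ge n_0$. Finally, all additive errors are at most $e^{-R^2}$ when $R/R_h$ is small. ∎

*Proof of Theorem 1.6.* Fix $\varepsilon$ as a function of $K$ and $L$. Let $h$ be small and $n\ge h^{-50}$, and put

$$M=\lceil n^{1/8}\rceil,\qquad r=h^{-1}\sqrt{\delta_0\log n},$$

where $\delta_0$ is a small constant. Call a quantity *negligible* if it is at most $n^{-c/h^2}$. Multiplication by a fixed power of $n$ preserves negligibility. The quantities $e^{-cr^2}$, $e^{-\sqrt M}$ and $e^{Cr^2-chM}$ are negligible.

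For $p=0$, (3.6) holds globally. Thus $Je^{\theta\Psi}\le e^{\theta\Psi}+C$ everywhere, and $Je^{\theta\Psi}\le e^{-ch}e^{\theta\Psi}$ outside a fixed ball $B_{r_0}$. The following statements hold outside events of negligible probability.

(i) *Started in $B_{r_0}$ or from $\mu$, the chain stays in $B_r$ for $n$ steps.* This follows as in the proof of (3.10).

(ii) *Started in $B_r$, within $M^2$ steps the chain makes $M$ jumps and visits $B_{r_0}$.* For a large constant $C_2$ independent of $\delta_0$, the first drift inequality keeps the first $M$ jumps in $B_{C_2r}$. By the second, they all avoid $B_{r_0}$ with probability at most $e^{Cr^2-chM}$. On $B_{C_2r}$, Lemma 3.1 gives $a\ge cn^{-C\delta_0}\ge M^{-1/2}$ if $\delta_0$ is small. So one of these holding times exceeds $M$ with probability at most $Me^{-\sqrt M}$.

Let $f\in\mathcal F$ with $\mu f=0$, and define

$$u_j=\sup_{i\ge j}\,\sup_{B_r}|Q^if|\le1.$$

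Fix $x\in B_{r_0}$. Theorem 1.5, with radius $1/(Ch)$, gives $\mathcal W(\delta_xQ^M,\mu)\le h^4$. Apply Proposition 6.2 to $\delta_xQ^M$ with $\delta=h^2$. Then $\mathbb P[\zeta<\infty]\le1/4$.

For $i\ge j+M^2$, optional stopping gives

$$Q^{M+i}f(x)=\mathbb E\big[Q^{i-\zeta\wedge i}f(X'_{\zeta\wedge i})-Q^{i-\zeta\wedge i}f(X_{\zeta\wedge i})\big].$$

By (i) and (ii), up to a negligible probability both chains stay in $B_r$ until time $M^2$, and $A_{M^2}\ge M$. We distinguish three events.

- The event $\zeta\le M^2$ contributes at most $2u_j/4$, plus a negligible term.
- The event $M^2<\zeta<\infty$ has negligible probability, since $\sum_{l\ge M}\rho^l$ is negligible.
- The event $\zeta=\infty$ contributes at most $\rho^M$, plus a negligible term.

For a starting point in $B_r$, first wait for the visit to $B_{r_0}$ provided by (ii). We obtain

$$u_{j+3M^2}\le\tfrac12u_j+n^{-c/h^2}\qquad\text{for all }j\ge0.$$

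Hence $u_n\le2^{-\lfloor n/(3M^2)\rfloor}+2n^{-c/h^2}$ is negligible. Since $B_R\subset B_r$, the theorem follows. ∎

*Proof of Theorem 1.7.* (1) The upper bound for $\lambda$ is in Lemma 2.2. Suppose (1.5) holds with some $\kappa>0$. Fix $x$ and $t$, take $R=\langle x\rangle+\sqrt{\kappa t}$ and $n=\lfloor t/h\rfloor$, and let $h\to0$. By Lemma 5.1 and (3.10),

$$|P_tf(x)-\mu f|\le(CR^k+1)e^{-\kappa t}\qquad\text{for }f\in\mathcal F.$$

Thus $\|P_tf-\mu f\|_2\le C'(1+t)^{k/2}e^{-\kappa t}$. By the spectral theorem, the spectral measure of $f-\mu f$ for the negative generator gives no mass to $[0,\kappa)$. Multiples of functions in $\mathcal F$ are dense in $L^2(\mu)$, so $\kappa\le\lambda/2$.

(2) Let $\|\cdot\|=|\cdot|$, and let $V$ be smooth and even, with

$$V'(x)=x^{p+1}\big(2+\sin((2p+4)\log x)\big)\qquad\text{for }x\ge1.$$

Assumptions 1.1, 1.2 and (1.3) hold with $\Phi=x^2$, and $|V'''(x)|\le Cx^{p-1}$ for $x\ge1$. Let $x\to\infty$ along the points where $\cos((2p+4)\log x)=-1$. At these points $V''(x)=-2x^p$.

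Given $\beta<1+3p/2$, choose $\beta'\in(\max(\beta,p),\,1+3p/2)$. Set

$$h=x^{-\beta'},\qquad s=hU'(x)/2\asymp x^{p+1-\beta'}.$$

Then $s=o(x)$, while $s/\sqrt h$ grows like a positive power of $x$. On the event $|\sigma Z|\le s/2$, we have $x-Y\in[s/2,3s/2]$ and $V''\le-x^p$ on $[Y,x]$. The first line of (1.2) is the error of the trapezoidal rule, so

$$G(x,Y)\ge\tfrac18x^ps^2-Cx^{p-1}s^3\ge c\,x^{3p+2-2\beta'}.$$

Hence $a(x)\le\exp(-x^c)$ for large $x$. Take $R=x$ and $n=\lceil x/h\rceil$. The condition $h^{-1}\ge CR^\beta$ eventually holds, and the right side of (1.5) tends to $0$. But the chain stays at $x$ for $n$ steps with probability tending to $1$, so $\mathcal W(\delta_xQ^n,\mu)\to1$.

(3) Here

$$Y=(1-h/4)x+\sigma Z,\qquad G(x,y)=\frac{h(x^2-y^2)}{32-8h}.$$

Splitting according to whether $|\sigma Z|\le h|x|/8$ gives $a(x)\le3e^{-h^2x^2/256}$.

Let $v=d\nu/d\mu$, $r=Ch^{-1}\sqrt{\log(n+2)}\ge1$ and $f=\min(1,(|x|-r)^+)$. For $|x|\ge r$ we have $v(x)=0$. If $C$ is large, it follows that $Q^nv(x)\le n\,a(x)\sup v\le1/2$ there. By reversibility, $\nu Q^nf=\int f\,Q^nv\,d\mu\le\mu f/2$. Therefore

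$$\mathcal W(\nu Q^n,\mu)\ge\tfrac12\mu f\ge(n+2)^{-C'/h^2}.$$

For the exponential bound, put $u=v-1$. Since $u$ is Lipschitz, for the stationary chain

$$\int u(u-Qu)\,d\mu=\tfrac12\mathbb E\big[(u(X_1)-u(X_0))^2\big]\le Ch.$$

For even $n$ and $h$ below an absolute constant, the spectral theorem and Jensen's inequality give

$$\nu Q^nv-\mu v=\int u\,Q^nu\,d\mu\ge\|u\|_2^2\,(1-C'h)^n.$$

A multiple of $v$ lies in $\mathcal F$, so $\mathcal W(\nu Q^n,\mu)\ge ce^{-C''nh}$. For the remaining values of $h$, this follows from the polynomial bound. ∎
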